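# Curvature pinching implies two-sided non-collapsing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that compact embedded hypersurfaces moving by a uniformly parabolic curvature flow with pinched curvature are exterior non-collapsed. If they are uniformly mean convex, they are also interior non-collapsed. The speed need not be concave, convex or inverse-concave, the hypersurfaces need not be convex, and the ambient manifold is arbitrary. In Euclidean space we also show that a convexity estimate upgrades to an asymptotically sharp exterior estimate.

## 1. Introduction

Let $\Omega_t$, $0\le t<T<\infty$, be smooth compact domains in a Riemannian manifold $N^{n+1}$, whose boundaries $M_t$ move smoothly by
$$\partial_tX=-F\nu,\qquad F=f(\kappa_1,\dots,\kappa_n)>0. \tag{1}$$
Here $\nu$ is the outward normal, $\kappa_1\le\dots\le\kappa_n$ are the principal curvatures, and $f$ is smooth and symmetric. Write $H=\sum\kappa_i$ and $|A|=\max|\kappa_i|$. The flow stays in a compact set, so we may assume that $N$ is complete with bounded geometry.

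The flow is *interior* (*exterior*) *non-collapsed* if, for some $\alpha>0$, every point of every $M_t$ is touched from inside (outside) by a ball of radius $\alpha/F$. In $\mathbb R^{n+1}$ these conditions read $\overline k\le F/\alpha$ and $\underline k\ge-F/\alpha$. Here $\overline k(X)$ and $\underline k(X)$ are the supremum and infimum of $2\langle X-Y,\nu(X)\rangle/|X-Y|^2$ over $Y\in M_t\setminus\{X\}$.

Call $f$ *admissible* if it is positive and one-homogeneous on an open symmetric cone $\Gamma$, with $\partial f/\partial\kappa_i>0$.

### Known results

Mean convex mean curvature flow is non-collapsed on both sides (White [24], Sheng–Wang [17], Andrews [3]). For nonlinear admissible speeds the best results are the following.

* Concave speeds give interior non-collapsing, and convex speeds give exterior non-collapsing (Andrews–Langford–McCoy [6]). See [4] for space forms and [18] for certain inhomogeneous speeds.
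* Inverse-concave speeds give exterior non-collapsing for *convex* hypersurfaces in space forms (Andrews–Langford [5]). Thus convex solutions are non-collapsed on both sides when $f$ is concave and inverse-concave.
* Sheng–Zhu [19] extended the argument of [5] to non-convex hypersurfaces, under a stronger "finite-shift" inverse-concavity condition. They obtain two-sided non-collapsing for $F=H-\varepsilon\operatorname{tr}(\mathring A^2)/H$, with $\varepsilon$ small depending on the initial hypersurface.
* For *convex ancient* flows, Sheng–Zhu [20] showed without any concavity assumption that interior non-collapsing is equivalent to sweeping out all of space. This extends [9].
* The sharp estimate $\underline k\ge-\varepsilon F-C_\varepsilon$ holds for mean curvature flow (Brendle [10]) and for convex speeds (Langford–Lynch [15]).

### New results

We make no assumption on the second derivatives of $f$. We assume only that, along the flow and for some $K\ge1$,
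$$K^{-1}\le\frac{\partial f}{\partial\kappa_i}\le K,\qquad |A|\le KF,\qquad K^{-1}\le F\le K\kappa_n. \tag{P}$$
The pinching $|A|\le KF$ is clearly necessary for two-sided non-collapsing. For the interior estimate we also use a condition that keeps two parts of $M_t$ from colliding across $\Omega_t$:
$$\max_i\big(\kappa_i(P)+\kappa_{n+1-i}(Q)\big)\ge K^{-1}\big(F(P)+F(Q)\big)\qquad(P,Q\in M_t). \tag{E}$$
Summing over $i$ shows that (E) holds whenever $H\ge nF/K$.

**Theorem A.** *For each $\tau>0$ there is $\alpha=\alpha(N,K,\tau)>0$ such that, for every solution of (1) satisfying (P) and every $t\ge\tau$:*

1. *every point of $M_t$ is touched from outside by a ball of radius $\alpha/F$;*
2. *if (E) holds, every point of $M_t$ is touched from inside by a ball of radius $\alpha/F$.*

The speed need not be homogeneous, and $\alpha$ does not depend on how collapsed $M_0$ is.

**Corollary B.** *Let $f$ be admissible, and suppose that $\kappa/|\kappa|$ stays in a compact subset of $\Gamma$. Then the flow is exterior non-collapsed. If $\Gamma$ is convex, it is non-collapsed on both sides.*

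*In particular, if $\Gamma$ is convex, every solution of (1) in $\mathbb R^{n+1}$ is non-collapsed on both sides in each of these cases:*

1. *$f$ is concave and vanishes on $\partial\Gamma$;*
2. *$f$ is convex and $\Gamma=\{H>0\}$;*
3. *$n=2$, with no further condition on $f$.*

Case 1 includes $\sigma_k^{1/k}$ on the whole Gårding cone, and the two-harmonic mean curvature. The new assertions are the exterior estimate in case 1, the interior estimate in case 2, and both estimates in case 3.

**Theorem C.** *Let a solution of (1) in $\mathbb R^{n+1}$ satisfy (P) and (E).*

1. *Suppose that for each $\eta>0$ there is $C_\eta$ with $\kappa_1\ge-\eta F-C_\eta$. Then for each $\varepsilon>0$ there is $C'_\varepsilon$ with $\underline k\ge-\varepsilon F-C'_\varepsilon$.*
2. *Suppose that $n\ge2$, $f$ is admissible, $\Omega_t$ is convex and $\kappa_1\ge F/K$. Then $\underline k\ge cF$ for some $c>0$.*

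The convexity estimate required in part 1 is known for surfaces with any admissible speed [7], for the two-harmonic mean curvature [11], and for Lynch's concave speeds [16]. So part 1 gives the sharp exterior estimate for embedded mean convex solutions of these flows. Part 2 follows from Theorem A by classical arguments, and gives a positive lower bound of the type in [5].

The earlier maximum principle results preserve the initial constant and do not require uniform parabolicity. Theorem A does not recover those two features. Preservation of the initial constant is in fact false in our generality, because some concave speeds do not preserve convexity [8].

We use no two-point maximum principle. The main step is a Harnack inequality for the speed (Theorem 2). It plays the role of the local curvature estimate of Haslhofer–Kleiner [12], but is proved without knowing non-collapsing. Lemma 1 is a barrier substitute for White's one-sided minimization [24]. The idea of following a thin region to larger scales comes from [24] and X.-J. Wang [23]; see also [9, 20].

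## 2. Preliminaries

Assume (P) and fix $\tau$. Since $F\ge1/K$, each domain lies in the interior of all earlier ones, and $\operatorname{dist}(\Omega_t,M_0)\ge t/K$.

### Charts and sheets

Fix a small $r_0=r_0(N,K,\tau)$ with $r_0^2<\tau/8$ and $r_0<\tau/(4K)$. Let $P$ be a point of the flow at a time $t_P\ge\tau/4$. The *chart at $P$* consists of normal coordinates $(x,z)\in\mathbb R^n\times\mathbb R$ on the $r_0$-ball about $P$, with $\nu(P)=e:=\partial_z$. **In a chart, time is shifted so that $P$ has time $0$.** The chart lies in the interior of the initial domain.

Let $V$ and $\lambda_1\le\dots\le\lambda_n$ be the Euclidean inward speed and principal curvatures in the chart. Because $F\ge1/K$, we have $|V-F|+|\lambda_i-\kappa_i|\le Cr_0F$. Hence, with $K_1=2K$ and $r_0$ small,
$$F/2\le V\le2F,\qquad|\lambda_i|\le K_1V,\qquad V\le K_1\lambda_n. \tag{2}$$

A geodesic ball of small radius $s$ tangent at $P$ lies in the Euclidean ball of radius $2s$ tangent on the same side. Indeed, the squared distance from its centre has coordinate Hessian at least $I$. So it suffices to find Euclidean balls in the chart.

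A *sheet* is a smooth graph $z=h(x,t)$ in a chart, with $(x,h(x,t))\in M_t$. It is *upper* if $\Omega_t$ lies locally below it, and *lower* otherwise. By embeddedness, two sheets over a connected set either coincide or are disjoint.

**Lemma 1.** *There is $\theta_*=\theta_*(K)>0$ with the following property. If $h_1<h_2$ are sheets at one time $t$ over a closed disc of radius $r$, and $|h_i|\le\theta_*r$, then $h_1$ is not upper. In particular, two upper sheets over this disc with $|h_i|\le\theta_*r$ coincide.*

*Proof.* Translate in $x$ and scale so that the disc is the unit disc. Put $\gamma=2K_1^2+2$, $\theta_*=1/(2\gamma)$ and $\psi=|x|^2-\gamma z^2$. The compact set
$$E=\{|x|\le1,\ h_1\le z\le h_2,\ \psi\le1/2\}$$
lies in $\{|x|<1\}$ and in the interior of the initial domain.

Suppose $h_1$ is upper. Then $E\not\subset\Omega_t$, so there is a last time $t'<t$ with $E\subset\Omega_{t'}$, and $M_{t'}$ touches $E$. Both graphs lie in the interior of $\Omega_{t'}$. The contact point therefore lies on $\{\psi=1/2\}$, strictly between the graphs. There the second fundamental form of $M_{t'}$ is at most $D^2\psi/|D\psi|$.

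At this point $|x|^2\ge1/2\ge\gamma^2z^2$. So the unit tangent vector $\xi$ parallel to $(\gamma zx/|x|,|x|)$ has $D^2\psi(\xi,\xi)\le1-\gamma$. Thus
$$\lambda_1\le(1-\gamma)/|D\psi|,\qquad \lambda_n\le2/|D\psi|.$$
This contradicts $|\lambda_1|\le K_1^2\lambda_n$. ∎

### Krylov–Safonov estimates

A *supersolution* means a locally bounded, lower semicontinuous viscosity solution of
$$u_t\ge\inf\{m^{ij}u_{ij}:K^{-1}I\le m\le KI\}.$$
A *subsolution* is the negative of a supersolution.

Let $\mathcal C$ be an open space-time cylinder. Let $E,E^-,E^+\subset\mathcal C$ be compact, with every time in $E^-$ earlier than every time in $E^+$. We use the following standard facts [13, 14, 22]. Their constants depend only on $n$, the ellipticity and the sets.

* **(H1)** There is $\epsilon_0=\epsilon_0(n,K)>0$ such that supersolutions $u\ge0$ satisfy $\|u\|_{L^{\epsilon_0}(E^-)}\le C\inf_{E^+}u$.
* **(H2)** For every $\epsilon>0$, subsolutions $u\ge0$ satisfy $\sup_Eu\le C_\epsilon\|u\|_{L^\epsilon(\mathcal C)}$.
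* **(H3)** Smooth positive solutions of a linear uniformly parabolic equation in nondivergence form, with lower order coefficients bounded by $1$, satisfy $\sup_{E^-}u\le C\inf_{E^+}u$. Here $E^+$ may meet the top of $\mathcal C$.

The semicontinuous versions of (H1) and (H2) follow from the continuous ones by inf- and sup-convolution.

## 3. A Harnack inequality for the speed

Put $\Pi(a,r)=\{(x,t):-r^2\le t\le0,\ |x|\le a\sqrt{-t}\}$.

**Theorem 2.** *For every $a\ge1$ there are $\Lambda=\Lambda(n,K,a)$ and $\delta=\delta(N,K,\tau,a)>0$ with the following property. If $t_P\ge\tau/2$, then in the chart at $P$ there is an upper sheet $h$ over $\Pi(a,\delta/F(P))$ on which*
$$F\le\Lambda F(P),\qquad|h|\le CF(P)|t|,\qquad|Dh|\le CF(P)\sqrt{|t|}, \tag{3}$$
*where $C=C(n,K,a)$.*

*Proof.* The constant $\Lambda\ge2$ is specified in Step 7. Call $P$ *$r$-regular* if its chart contains an upper sheet over $\Pi(a,r)$ with $h(0,0)=0$, $|Dh|\le1$ and $F\le\Lambda F(P)$.

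Such a sheet satisfies (3). Indeed, $|h_t|+|D^2h|\le CF(P)$. For $t,t'\in[-4s,-s]$, the function $h(\cdot,t)-h(\cdot,t')$ is therefore $O(F(P)s)$ on $B_{\sqrt s}$, with Hessian $O(F(P))$. So its gradient at $0$ is $O(F(P)\sqrt s)$. Summing over dyadic $s$ and using $Dh(0,0)=0$ gives (3).

Let $\delta(P)=\sup\{rF(P):P\text{ is $r$-regular}\}$. On a given flow this has a positive lower bound on compact time intervals. If the theorem fails, there are flows satisfying (P), and points $P_j$ on them, with $t_{P_j}\ge\tau/2$ and $\delta(P_j)\to0$.

Whenever some $Q$ satisfies $t_{P_j}-\delta(P_j)\le t_Q\le t_{P_j}$ and $\delta(Q)\le\delta(P_j)/2$, replace $P_j$ by $Q$. This process stops after finitely many steps, and the total change of time tends to $0$ as $j\to\infty$.

Put $\delta_j=\delta(P_j)$. Rescale the chart at $P_j$ parabolically so that
$$\rho_j=\delta_j/F(P_j)\le K\delta_j$$
becomes the unit of length. On the rescaled flow define
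$$v=F/\delta_j,\qquad p^i=dx^i(\nu)/\delta_j\quad(1\le i\le n).$$
Then $v(P_j)=1$ and $p(P_j)=0$. The point $P_j$ is $\frac34$-regular but not $2$-regular. Moreover,
$$\text{every $Q$ with $-\delta_j/\rho_j^2\le t_Q\le0$ is $\tfrac1{2v(Q)}$-regular,} \tag{4}$$
and $\delta_j/\rho_j^2\to\infty$.

Let $\mathcal P=\partial_t-\dot F^{kl}\nabla_k\nabla_l$. The standard identities $\bar\nabla_t\nu=\nabla F$ and $\bar\nabla_k\nu=A_k^le_l$, together with the Codazzi equation, give for any ambient function $\varphi$
$$\begin{aligned}
\mathcal PF&=\dot F^{kl}(A^2_{kl}+\bar R_{k\nu l\nu})F,\\
\mathcal P\varphi&=(\dot F^{kl}A_{kl}-F)\,d\varphi(\nu)-\dot F^{kl}\bar\nabla^2_{kl}\varphi,\\
|\mathcal P(d\varphi(\nu))|&\le C\big((F^2+|\bar R|)|d\varphi|+F|\bar\nabla^2\varphi|+|\bar\nabla^3\varphi|\big).
\end{aligned}$$
On bounded sets, $\bar R$ and the second and third covariant derivatives of the rescaled coordinates are $O(\rho_j^2)=O(\delta_j^2)$. Consequently, wherever $(x,z,v,p)$ is bounded,
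$$\mathcal Pv,\ \ \mathcal Pp^i,\ \ \mathcal Px^i,\ \ \mathcal Pz,\ \ \nabla z=O(\delta_j). \tag{5}$$
At such points the vectors $\nabla x^i$ are orthonormal up to $o(1)$, and $\nabla p^i=\delta_j^{-1}A(\nabla x^i)+o(1)$.

Consider the set of values $(x,t,z,v,p)$ taken on the $j$-th flow at points with $t\le0$ and $dz(\nu)>0$. After passing to a subsequence, these sets converge in the Kuratowski sense to a closed set. Let $\Sigma$ be the slice $\{z=0\}$ of the limit. Write its points as $(y,v,p)$ with $y=(x,t)$, and let $\mathcal D$ be its projection to the $y$ variable. Note that $(0,1,0)\in\Sigma$.

**Step 1: $p$ is single-valued on $\mathcal D$.** Let $(y_0,v_0,p_0)\in\Sigma$ be the limit of points $Q_j$. The chart at $Q_j$ differs from our coordinates by a rigid motion, up to an error $O(\rho_j^2)$ in $C^1$, and its vertical direction tends to ours. Put
$$U(y_0,v_0)=\{|x-x_0|^2<t_0-t<(2v_0+1)^{-2}\}.$$
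By (3) and (4), over each compact subset of $U(y_0,v_0)$ there are, for large $j$, upper sheets $h_j$ with
$$h_j,\,Dh_j\to0,\qquad v\le\Lambda v_0+o(1),\qquad|p-p_0|\le Cv_0\sqrt{t_0-t}+o(1). \tag{6}$$

Suppose also that $(y_0,v_0',p_0')\in\Sigma$. For small $s$ and large $j$, Lemma 1 shows that the two resulting sheets coincide over $\bar B_{\sqrt s/2}(x_0)$ at time $t_0-s$. Hence $|p_0-p_0'|\le C(v_0+v_0')\sqrt s$, and so $p_0=p_0'$.

Thus $p$ is a function on $\mathcal D$. Let $v(y)$ denote the least value of $v$ on $\Sigma$ over $y$. Since $\Sigma$ is closed, $\mathcal D$, $p$ and $v$ are Borel.

**Step 2: a maximum principle on $\mathcal D$.** Let $\eta>0$, let $\phi(y)$ be smooth, and let $\chi$ be a polynomial with $D^2\chi=bI$ for some $b\in\mathbb R$. Suppose that $\Psi=\eta v+\chi(p)-\phi$ has a local minimum on $\mathcal D$ at $y_0$. We claim that at $y_0$
$$\phi_t-m^{ij}\phi_{ij}+bq\ge0\quad\text{for some }K^{-1}I\le m\le KI,\quad K^{-3}v^2\le q\le nK^3v^2. \tag{7}$$

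After adding $|y-y_0|^4$ to $\Psi$, Step 1 shows that $(y_0,v(y_0),p(y_0))$ is a strict local minimum on $\Sigma$. Choose points $Q_j$ converging to it. Choose $k_j\to\infty$ with $k_j(z(Q_j)^2+\delta_j)\to0$.

Minimize $\Psi+k_jz^2$ over the points of the $j$-th flow with $t\le0$ and $dz(\nu)>0$ whose values $(y,z,v,p)$ lie in a fixed small closed ball about $(y_0,0,v(y_0),p(y_0))$. This set of points is compact. Comparison with $Q_j$ shows that $z\to0$ at the minimizers. By strictness, their values converge to the centre of the ball.

So for large $j$ we have $\mathcal P(\Psi+k_jz^2)\le0$ at the minimizers, including when $t=0$. By (5), $\mathcal P(k_jz^2)\to0$. Passing to a subsequential limit gives (7), with $m^{ij}=\lim\dot F(\nabla x^i,\nabla x^j)$ and $q=\lim\delta_j^{-2}\dot F^{kl}A^2_{kl}$. The bounds on $m$ and $q$ follow from (P).

**Step 3: points with a universal bound.** Let $C_0=2nK+2$. We claim that for each $0<s\le1$ there is a point
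$$y_s=(x_s,-s)\in\mathcal D\quad\text{with}\quad v(y_s)+|x_s|^2\le C_0. \tag{8}$$
For $\beta>0$, minimize $v+\beta|p|^2+|x|^2+(2nK+1)t$ over $\mathcal D\cap\{-s\le t\le0\}$. The minimum is attained because $\Sigma$ is closed, and it is at most $1$. So $v+|x|^2\le C_0$ at a minimizer. If the minimizer had $t>-s$, then (7) would give $-1+2\beta nK^3C_0^2\ge0$. This is false for small $\beta$, which proves (8).

**Step 4: a measure estimate.** Fix $y_0\in\mathcal D$ with $t_0<0$, and fix $r,\mu>0$. On $\{t<0\}$ define
$$W=\min\Big\{\mu,\ v+\frac{|p-p(y_0)|^2}{\mu r^2}\Big\}\ \text{ on }\mathcal D,\qquad W=\mu\ \text{ off }\mathcal D.$$
This function is lower semicontinuous because $\Sigma$ is closed.

Suppose $\phi$ touches $W$ from below. If $W<\mu$ at the contact point, then $v\le W<\mu$ there, and (7) gives
$$\phi_t-m^{ij}\phi_{ij}\ge-\frac{2nK^3v^2}{\mu r^2}\ge-\frac{2nK^3}{r^2}W.$$
If $W=\mu$ at the contact point, then $\phi$ has a local maximum, so $\phi_t-\Delta\phi\ge0$. Hence $e^{2nK^3(t-t_0)/r^2}W$ is a supersolution. Its value at $y_0$ is at most $v(y_0)$.

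For compact $E\subset\{t<0\}$, write $E_r(y_0)=\{(x_0+rx,t_0+r^2t):(x,t)\in E\}$. By (H1),
$$\big|E_r(y_0)\setminus\{y\in\mathcal D:|p(y)-p(y_0)|<\mu r\}\big|\le C_E\Big(\frac{v(y_0)}\mu\Big)^{\epsilon_0}r^{n+2}. \tag{9}$$
Apply this with $y_0=y_{1/4}$, $r=1$ and all $\mu$. It follows that $\mathcal D$ has full measure in $S=\{t<-1/4\}$, and that $p\in L^{\epsilon_0/2}_{\rm loc}(S)$.

**Step 5: continuity of $p$.** We first show that, for compact $E'\subset S$ and $\eta>0$,
$$|p|\le\eta v+C(\eta,E')\quad\text{on }\mathcal D\cap E'. \tag{10}$$
Let $y_0\in\mathcal D\cap E'$ and $E=\bar B_1\times[-2,-1]$. Take $\mu=C_1(v(y_0)+1)$ and $r=\eta/C_1$. For $C_1=C_1(n,K)$ large, the exceptional set in (9) fills less than half of $E_r(y_0)$.

The sets $E_r(y_0)$ all lie in one compact subset of $S$. So there is $L=L(\eta,E')$ such that $\{|p|>L\}$ also fills less than half of each of them. A point outside both exceptional sets gives $|p(y_0)|\le L+\eta(v(y_0)+1)$. This proves (10).

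We can now use $v$ as a barrier for the set where the limit might be singular. For $u=\pm p^i$, $\eta>0$ and $c\in\mathbb R$, set
$$u_{\eta,c}=\min\{u+\eta v,c\}\ \text{ on }\mathcal D,\qquad u_{\eta,c}=c\ \text{ off }\mathcal D.$$
By (10) with $\eta/2$, the sublevel sets of $u+\eta v$ in $\Sigma$ are compact over compact subsets of $S$. Thus $u_{\eta,c}$ is locally bounded and lower semicontinuous on $S$. By (7) with $b=0$, it is a supersolution.

The subsolution $-u_{\eta,0}$ lies between $0$ and $|p|$ almost everywhere. Apply (H2) with exponent $\epsilon_0/2$ and let $\eta\to0$. This shows that $p$ is bounded on $\mathcal D\cap E'$ for each compact $E'\subset S$.

Let $\mathcal C_r=B_r(x_*)\times(t_*-r^2,t_*+r^2)\Subset S$. Let $l$ and $l+\omega$ be the infimum and supremum of $u$ on $\mathcal D\cap\mathcal C_r$. For one of the two signs of $u$, we have $u\ge l+\omega/2$ on at least half of $\bar B_{r/2}(x_*)\times[t_*-\frac34r^2,t_*-\frac12r^2]$.

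Apply (H1) to $u_{\eta,l+\omega}-l$ and let $\eta\to0$. This gives $u\ge l+c(n,K)\omega$ on $\mathcal D\cap\mathcal C_{r/2}$. By iteration, for every $y_*=(x_*,t_*)\in S$,
$$\operatorname{osc}_{\mathcal D\cap\mathcal C_r}p\to0\quad\text{as }r\to0. \tag{11}$$

**Step 6: the sets $U(y_0,v(y_0))$ cover $S$.** Fix $y_*\in S$. For small $r$ put
$$R=\{|x-x_*|\le r,\ |t-t_*-3r^2|\le r^2\},\qquad\zeta=\frac{|x-x_*|^2}{r^2}+\frac{(t-t_*-3r^2)^2}{r^4}.$$
By (11), the oscillation of $p$ on $\mathcal D\cap R$ has a positive upper bound $\omega=\omega(r)$ that tends to $0$ with $r$. Choose $y'\in\mathcal D$ with $\zeta(y')<1/4$, and then $\eta>0$ with $\eta v(y')<\omega^2$. The function
$$\eta v-|p-p(y')|^2+4\omega^2\zeta$$
is less than $2\omega^2$ at $y'$ and at least $3\omega^2$ on $\mathcal D\cap\partial R$. Since $p$ is bounded and $\Sigma$ is closed, it attains its minimum on $\mathcal D\cap R$, at some $y_0$ interior to $R$.

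By (7) with $b=-2$, we have $rv(y_0)\le C\omega$. So for small $r$,
$$|x_*-x_0|^2\le r^2<t_0-t_*\le4r^2<(2v(y_0)+1)^{-2}.$$
That is, $y_*\in U(y_0,v(y_0))$.

**Step 7: conclusion.** Let $\mathcal C=B_{3a+C_0}\times(-5,-1/3)$. By Step 6, finitely many open boxes carrying sheets as in (6) cover $\bar{\mathcal C}$. By Lemma 1 these sheets agree on overlaps for large $j$. They form a single upper sheet $h_j$ over $\bar{\mathcal C}$, with $h_j,Dh_j\to0$ and with $v$ bounded independently of $j$.

Lemma 1 and connectedness also show that $h_j$ agrees with the sheet through $P_j$ over $\Pi(a,3/4)\cap\mathcal C$. In the same way, $h_j$ contains the points $Q_j$ approximating $(y_{2/5},v(y_{2/5}),p(y_{2/5}))$. Indeed, the sheet through $Q_j$ agrees with $h_j$ at a slightly earlier time, and hence along its axis up to $Q_j$.

In graph coordinates on $h_j$, the function $v$ solves a linear equation with ellipticity constant $2K$ and lower order coefficients tending to $0$. By (8) and (H3),
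$$v\le C_*(n,K,a)\quad\text{on }\bar B_{2a}\times[-4,-1/2]$$
for large $j$. The constant $C_*$ does not depend on $\Lambda$. With the choice $\Lambda=\max\{2,C_*\}$, the point $P_j$ is therefore $2$-regular. This is a contradiction. ∎

We restate Theorem 2 in a chart centred at a different point.

**Lemma 3.** *For each $L\ge1$ there are $\vartheta_L,C_L>0$ with the following property. Let $Q=(x_0,z_0,t_0)$ be a point of the flow in a chart, with $|(x_0,z_0)|\le r_0/2$ and unshifted time at least $\tau/2$. Suppose that the slope at $Q$ is at most $1/2$ and that $rF(Q)\le\theta\le\vartheta_L$. Then the sheet through $Q$ extends over $(x_0,t_0)+\Pi(L,Lr)$, and there*
$$|Dh-Dh(x_0,t_0)|+r|h_t|\le C_L\theta.$$

*Proof.* Apply Theorem 2 at $Q$ with $a=4L$. At time $t_0-s$, for $0<s\le L^2r^2$, it gives a graphical disc of radius $4L\sqrt s$ on which $rF\le\Lambda\theta$. The centre of the disc is within $C\theta\sqrt s$ of $Q$, and its tangent planes are within $C\theta$ of the tangent plane at $Q$.

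The differential of the change of chart is close to an isometry. It varies by $O(r)$ on the region containing these discs, and $r\le K\theta$. So for small $\theta$ each disc contains a graph over $\bar B_{L\sqrt s}(x_0)$ with the stated bounds. ∎

## 4. The exterior estimate

*Proof of Theorem A(1).* Work in the chart at $P$, where $t_P\ge\tau$, and put $F_0=F(P)$. Let $h$ be the sheet of Theorem 2 with $a=1$, so that $|h|\le C_2F_0|t|$. Put $r=\varepsilon/F_0$, with $\varepsilon=\varepsilon(N,K,\tau)$ small. It suffices to prove that
$$z_Y\le C_2F_0|Y|^2\quad\text{for all }Y=(x_Y,z_Y)\in\Omega_0\text{ with }|Y|\le\varepsilon r,$$
since this gives an exterior ball of radius $c/F_0$.

Suppose that $Y$ violates this inequality. Then $Y$ lies strictly above $h$ at time $-|Y|^2$. It is interior to $\Omega_t$ for all $t<0$, so the sheet never passes through it. Hence $Y$ lies above $h$ for $-4r^2\le t\le-|Y|^2$.

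The set
$$\mathcal U=\{(x,z,t):(x,z)\in\Omega_t,\ |x|\le r,\ h(x,t)<z\le r,\ -2r^2\le t\le-r^2\}$$
is compact, because $\Omega_t$ lies locally below $h$. Put $\beta=(2C_2+3)\varepsilon$, and minimize over $\mathcal U$ the function
$$G=z+\frac\beta r\big(|x|^2-t-r^2\big).$$
We have $G(Y,-r^2)\le2\varepsilon r$. On the other hand $z\ge-2C_2\varepsilon r$ on $\mathcal U$, so $G\ge3\varepsilon r$ wherever $|x|=r$, $t=-2r^2$ or $z=r$. The minimizer $Q$ therefore avoids these faces, and $|z_Q|\le C\varepsilon r$.

Since $\partial_zG=1$, the point $Q$ lies on $M_{t_Q}$, with outward Euclidean normal $-DG/|DG|$. So $Q$ lies on a lower sheet, with slope at most $2\beta$ at $Q$. Following $Q$ backwards along the flow cannot decrease $G$. This gives $V|DG|-\beta/r\le0$, and thus $rF(Q)\le2\beta$.

By Lemma 3 with $L=2$, the lower sheet through $Q$ extends back to time $-4r^2$. At that time it covers $\bar B_r$ and has height $O(\varepsilon r)$. It cannot meet the upper sheet $h$, so it stays above $h$. For small $\varepsilon$ this contradicts Lemma 1. ∎

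## 5. The interior estimate

Assume (E). We first rule out thin, slowly moving parts of $\Omega_t$.

**Lemma 4.** *There is $\theta_0=\theta_0(N,K,\tau)\in(0,1)$ such that no chart centred at a time at least $\tau$ contains points $P^\pm=(x_0,z^\pm,t_0)$ with all of the following properties:*

* *$|(x_0,z^\pm)|\le r_0/4$ and $-r_0^2\le t_0\le0$;*
* *$P^+$ lies on an upper sheet and $P^-$ on a lower sheet, with slopes at most $\theta_0$ at these points;*
* *$0<z^+-z^-\le\theta_0r$ and $rF(P^\pm)\le\theta_0$ for some $r>0$.*

*Proof.* Consider an upper sheet $h^+$ and a lower sheet $h^-$ over the same set, with slopes at most a small $\sigma=\sigma(n,K)$. Put $w=h^+-h^-$ and $\bar F=F^++F^-$.

The eigenvalues of $\mp D^2h^\pm$ are $\kappa_i^\pm+O((\sigma+r_0)F^\pm)$. Weyl's inequality states that $\lambda_{\max}(A+B)\ge\lambda_i(A)+\lambda_{n+1-i}(B)$. Together with (E) and (P), it gives
$$\lambda_{\max}(-D^2w)\ge\frac{\bar F}{2K},\qquad\|D^2w\|\le2K\bar F,\qquad\frac{\bar F}2\le-w_t\le4\bar F. \tag{12}$$
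Let $\xi$ be a unit top eigenvector of $-D^2w$, and put $m=\xi\otimes\xi+I/(8nK^2)$. Then $\bar F/(4K)\le-m^{ij}w_{ij}\le3K\bar F$. Multiplying $m$ by a positive function, we obtain
$$w_t=b^{ij}w_{ij},\quad\text{with ellipticity constants depending only on }n\text{ and }K. \tag{13}$$

Suppose that $P^\pm$ exist. For a large constant $L$ chosen below, put $r_k=L^kr$ and $\theta_k=2^{-k}\theta_0$. Starting from $P_0^\pm=P^\pm$, we construct upper and lower points $P_k^\pm=(x_0,z_k^\pm,t_k)$ with
$$0<z_k^+-z_k^-\le\theta_kr_k,\qquad r_kF(P_k^\pm)\le\theta_k. \tag{14}$$
Note that (14) implies $r_k\le K\theta_k$.

Given $P_k^\pm$, extend their sheets by Lemma 3, with $2L$ in place of $L$. The sheets are disjoint, so $w>0$. With $t'=t_k-r_k^2$, their domain contains
$$\bar B_{Lr_k}(x_0)\times[t'-3L^2r_k^2,\ t'].$$
Lemma 3 with $1$ in place of $L$ gives $w(x_0,t')\le C'\theta_kr_k$. By (13) and (H3),
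$$w(x_0,t'-2L^2r_k^2)\le C''\theta_kr_k.$$
The constants $C'$ and $C''\ge1$ are independent of $L$ and $k$. Choose $L=2C''$, so that the right side equals $\theta_{k+1}r_{k+1}$.

The function $w(x_0,\cdot)$ is positive and decreasing. So at some time $t_{k+1}\in[t'-2r_{k+1}^2,t']$ we have
$$w\le\theta_{k+1}r_{k+1},\qquad-w_t\le\frac{\theta_{k+1}}{2r_{k+1}}.$$
By (12), the two points over $(x_0,t_{k+1})$ satisfy (14) with index $k+1$.

Since $r_k\le K\theta_k$, step $k$ changes slopes, positions and times by $O(\theta_k)$. These changes sum to $O(\theta_0)$. So if $\theta_0$ is small, all slopes stay below $\sigma$, and Lemma 3 applies at every step. Thus $L^kr\le K2^{-k}\theta_0$ for all $k$, which is impossible. ∎

*Proof of Theorem A(2).* Work in the chart at $P$, put $F_0=F(P)$, and write $Z=(x,z)$. Suppose that the largest Euclidean ball in $\Omega_0$ tangent at $P$,
$$B=\{|Z|^2+2\varrho z\le0\},$$
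has radius $\varrho<\varepsilon/F_0$. We derive a contradiction when $\varepsilon=\varepsilon(N,K,\tau)$ is small.

By (2), $1/\varrho>\lambda_n(P)$. So $B$ touches $M_0$ at a second point $Y$. Put
$$d=|Y|\le2\varrho,\qquad\theta=\frac{\theta_0}{16K_1},\qquad R=\frac{4d}\theta,\qquad s=\frac{d^2}{40K_1}.$$
Apply Theorem 2 with the fixed aperture $a=R/\sqrt s$. At time $-s$ it gives an upper sheet $h$ over $\bar B_R$ with
$$|h|\le CF_0d^2,\qquad|Dh|+RF\le CF_0d\le2C\varepsilon.$$
We claim that
$$\{Z:|Z|\le2d,\ z\le h(x)\}\subset\Omega_{-s}. \tag{15}$$

Suppose not. Maximize $G=z-4\theta|x|^2/R$ over the compact set
$$\{|x|\le R,\ -R\le z<h(x)\}\setminus\operatorname{int}\Omega_{-s}.$$
A point violating (15) has $G\ge-2\theta R$, whereas $G\le-3\theta R$ wherever $|x|=R$ or $z=-R$. So the maximizer $P^-$ lies on $M_{-s}$, and a paraboloid touches $M_{-s}$ there from inside $\Omega_{-s}$.

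Thus $P^-$ lies on a lower sheet. At $P^-$ the slope is at most $8\theta$ and $\lambda_n\le8\theta/R$, so $RF(P^-)\le\theta_0$ by (2). The point $P^+$ of $h$ above $P^-$ is at distance at most $3\theta R$. This contradicts Lemma 4 with $r=R$, and proves (15).

Now consider the ball
$$B'=\{|Z|^2+2\varrho z+|Z-Y|^2\le d^2/9\}.$$
If $Z\in B'\setminus B$, then $|Z-Y|\le d/3$, and so $2d/3\le|Z|\le4d/3$. It follows that
$$z\le-\frac{d^2}{6\varrho}\le-\frac{F_0d^2}{6\varepsilon}\le h(x).$$
Since also $B\subset\Omega_0\subset\Omega_{-s}$, (15) gives $B'\subset\Omega_{-s}$.

If $c$ is the centre of $B'$, its squared radius is $|Y-c|^2+d^2/18$. By the inequality $V\le K_1\lambda_n$, the function $\operatorname{dist}(c,M_t)^2$ decreases at rate at most $2K_1$. Therefore
$$\operatorname{dist}(c,M_0)^2\ge|Y-c|^2+\frac{d^2}{18}-\frac{d^2}{20}>|Y-c|^2.$$
This contradicts $Y\in M_0$. ∎

## 6. Consequences

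### Proof of Corollary B

Compactness and homogeneity give uniform ellipticity and $|A|\le CF$. Euler's identity $F=\sum_i\kappa_i\,\partial f/\partial\kappa_i$ gives $F\le C\kappa_n$. Since $\mathcal PF\ge-CF$ and $T<\infty$, the speed has a positive lower bound. Thus (P) holds.

Suppose $\Gamma$ is convex. Averaging any $\kappa\in\Gamma$ over permutations shows that $\frac Hn(1,\dots,1)\in\Gamma$. Euler's identity at this point gives $H>0$. By compactness $H\ge cF$ along the flow, so (E) holds for large $K$.

Now use Theorem A for $t\ge T/2$, and smoothness and embeddedness for $t\le T/2$.

In cases 1–3 it is known that $\kappa/|\kappa|$ stays in a compact subset of $\Gamma$; see [15, §1.1]. In case 1, $\max H/F$ is non-increasing [1]. In case 2, $\min H/F$ and $\min\kappa_1/F$ are non-decreasing. In case 3, $\max(\kappa_2-\kappa_1)/H$ is non-increasing [2, 7]. ∎

### Proof of Theorem C(1)

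By Theorem A, the flow is non-collapsed on both sides on $[0,T)$, with some constant $\alpha$. It therefore suffices to show, for each $\varepsilon>0$, that $\underline k\ge-2\varepsilon F$ wherever $F$ is large.

Suppose this fails at points $P_j$ with $F(P_j)\to\infty$. Rescale so that $P_j$ is the space-time origin, $\nu(P_j)=e$ and $F(P_j)=1$, and suppress the index $j$. Then there is $Y\in M_0$ with
$$z_Y>\varepsilon d^2,\qquad d=|Y|<1/\varepsilon.$$
The rescaled flows satisfy $\kappa_1\ge-o(1)(F+1)$. Their initial domains contain any given bounded set for large $j$.

**A two-ball estimate.** Fix $\rho>0$. Suppose that $\bar B_\rho(q_0),\bar B_\rho(q_1)\subset\Omega_t$, with centres bounded independently of $j$, and that $X=q_0+\rho\nu\in M_t$ for a unit vector $\nu$. We claim that
$$\langle q_1-q_0,\nu\rangle\le o(1)\,|q_1-q_0|^2. \tag{16}$$

Let $\ell=|q_1-q_0|>0$, and fix a small $\beta>0$. For $0\le u\le1$ put
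$$q(u)=q_0+u(q_1-q_0),\qquad r(u)=\rho-\beta\ell^2u(1-u)\ge\rho/2.$$
We show that all the balls $\bar B_{r(u)}(q(u))$ lie in $\Omega_t$ for large $j$.

Otherwise, at the last time $t'<t$ when they all lie in $\Omega_{t'}$, one of them with $0<u<1$ touches $M_{t'}$. At the contact point $F\le K\kappa_n\le2K/\rho$, so $\kappa_1>-\beta$ for large $j$. The exterior tangent ball of radius $1/\beta$ thus lies locally outside $\Omega_{t'}$. Near $q(u)$, the distance to this ball is at least $\operatorname{dist}(\cdot,M_{t'})$ and has Hessian at most $\beta$. Along the segment it is locally at least $r(\cdot)$, with equality at $u$. This contradicts $r''=2\beta\ell^2$.

Hence $|q(u)-X|\ge r(u)$, with equality at $u=0$. Differentiating at $0$ gives $\langle q_1-q_0,\nu\rangle\le\beta\ell^2$. This proves (16).

**Reduction to finding a second ball.** Put $s=\sigma d^2$, with $\sigma>0$ small and independent of $j$. For $-s\le t\le0$, Theorem 2 provides points $X_t\in M_t$, with normals $\nu_t$, such that
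$$|X_t|\le Cs,\qquad|\nu_t-e|\le C\sqrt s,\qquad F(X_t)\le\Lambda.$$
We will find $t\in[-s,0]$, a ball $\bar B_\rho(q_1)\subset\Omega_t$, and a point $Z$ of this ball with
$$|Z|\le2d,\qquad z_Z\ge\varepsilon d^2/2,\qquad|q_1+\rho e|\le C'd. \tag{17}$$
Here $\rho\le\alpha/\Lambda$ and $C'$ will be independent of $j$.

Granting this, put $q_0=X_t-\rho\nu_t$. Then $\bar B_\rho(q_0)\subset\Omega_t$ and $|q_1-q_0|=O(d)$. For small $\sigma$,
$$\langle q_1-q_0,\nu_t\rangle\ge\langle Z-X_t,\nu_t\rangle\ge(\varepsilon/2-C\sqrt\sigma)d^2\ge\varepsilon d^2/4.$$
This contradicts (16). To obtain (17), pass to a subsequence and consider two cases.

**Case 1: $d\to0$.** The exterior balls at $X_t$ give $z\le C(|Z|^2+s)$ for all $Z\in\Omega_t$. Maximize
$$\Phi=z-L\big(|Z-Y|^2-t\big)$$
over $Z\in\Omega_t$ and $-s\le t\le0$. At a maximizer $z\ge\Phi\ge z_Y>\varepsilon d^2$, and so
$$L\big(|Z-Y|^2+|t|\big)\le C\big(|Z-Y|^2+d^2\big).$$
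For $L=L(\sigma)$ large, this forces $|Z-Y|^2+|t|\le s/2$.

Then $D\Phi=e+O(Ld)\ne0$, so $Z\in M_t$ and $\nu(Z)=e+O(Ld)$. Differentiating backwards along the flow gives $F(Z)|D\Phi|\le L$, so $F(Z)\le2L$ for large $j$. Take $\rho=\alpha/\max\{2L,\Lambda\}$ and $q_1=Z-\rho\nu(Z)$. Then (17) holds.

**Case 2: $d\ge d_0>0$.** Choose $\sigma$ so small that $\sqrt s\le\min\{d,\varepsilon d^2/2\}$, and put $c=\min\{1/2,\sqrt\alpha\}$. It suffices to find a ball of radius $c\sqrt s$ in $\Omega_{-s}$ with centre $q_1\in\bar B_{\sqrt s}(Y)$. Then (17) holds with $Z=q_1$ and $\rho=\min\{c\sqrt\sigma d_0,\alpha/\Lambda\}$.

Suppose there is no such ball. Let $\varrho(q,t)$ be the signed distance to $M_t$, positive inside. Then $\varrho<c\sqrt s$ on $\bar B_{\sqrt s}(Y)\times[-s,0]$. The function
$$\Phi=\varrho(q,t)-\tfrac12|q-Y|+ct/\sqrt s$$
is negative on the parabolic boundary of this cylinder and vanishes at $(Y,0)$. So it has a maximum at a point $(q,t)$ off that boundary, where $\varrho\ge0$.

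Let $Z$ be any point of $M_t$ nearest to $q$. Then $\varrho\ge\alpha/F(Z)$, since otherwise moving $q$ in the direction $-\nu(Z)$ would increase $\Phi$. Hence $F(Z)>c/\sqrt s$ at every nearest point. But then decreasing $t$ increases $\Phi$, a contradiction. ∎

### Proof of Theorem C(2)

Let $\rho$ be the inradius of $\Omega_{t_1}$, and put the origin at the centre of an inball. Since $\kappa_n\le K^2\kappa_1$, the diameter of $\Omega_{t_1}$ is at most $C(n,K)\rho$, by Andrews' lemma on pinched convex hypersurfaces [1].

Following Tso [21], consider $W=F/u$ on $[0,t_1]$, where $u=\langle X,\nu\rangle-\rho/2\ge\rho/2$. Put $q=\dot F^{kl}A^2_{kl}\ge F^2/K^3$. We have
$$\mathcal PF=qF,\qquad \mathcal P\langle X,\nu\rangle=q\langle X,\nu\rangle-2F.$$
If the maximum of $W$ occurs at a positive time, then at that point $0\le\mathcal PW=(W/u)(2F-\rho q/2)$, and so $F\le4K^3/\rho$. Hence $W\le C/\rho^2$, with $C$ depending also on $M_0$. It follows that $F\le C/\rho$ on $M_{t_1}$.

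Interior non-collapsing gives $F\ge\alpha/\rho$ on $M_{t_1}$. Blaschke's rolling theorem gives $\underline k\ge\min_{M_{t_1}}\kappa_1$. Therefore $\underline k\ge\alpha/(K\rho)\ge cF$. ∎
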